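\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\title[Ring representations of Bezout monoids]{Ring representations of Bezout monoids via their spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13A05. Secondary: 06F05; 06F20; 13F05; 03C20.}
\keywords{Bezout monoid, B\'ezout ring, divisibility, lattice-ordered abelian group, prime spectrum, patching.}

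\begin{document}

\begin{abstract}
\'Anh, M\'arki and V\'amos asked whether every Bezout monoid is the monoid of principal ideals of a commutative B\'ezout ring. We prove that every countable Bezout monoid is, and that the ring can be taken to be a quotient of a B\'ezout domain. Consequently, the axioms of Bezout monoids are complete for the first-order theory of divisibility in B\'ezout rings. By patching sections over the prime spectrum, we also represent every reduced Bezout monoid of cardinality $\aleph_1$. In addition, we show that the statement about domains fails at $\aleph_1$: there is a B\'ezout ring of that cardinality whose monoid of principal ideals is not a factor of the positive cone of any lattice-ordered abelian group. The representation problem for the remaining uncountable monoids is not decided here.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Bezout monoids} go back to Bosbach \cite{Bos}. They were proposed by \'Anh, M\'arki and V\'amos \cite{AMV} as the abstract form of divisibility in commutative rings with zero divisors. The principal ideals of a \emph{B\'ezout ring}, a ring whose finitely generated ideals are principal, form a Bezout monoid. So do the finitely generated ideals of any ring with a distributive ideal lattice. The \emph{representation problem} of \cite{AMV} asks whether, conversely, every Bezout monoid comes from a B\'ezout ring. A positive answer is conjectured, for the wider class of rings, in \cite{AKS}.

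The published representation theorems can be divided into two groups. The first is classical. The Krull--Kaplansky--Jaffard--Ohm theorem \cite[\S18]{Gil} realizes the positive cone of any lattice-ordered abelian group (henceforth, $\ell$-group) by a B\'ezout domain, and Shores \cite{Sho} treated the totally ordered case with zero divisors. The second group is due to \'Anh and his collaborators. It covers semi-hereditary Bezout monoids \cite{AS1}, Bezout monoids with one minimal prime \cite{AS2}, and a further special case \cite{AKS}. All these results restrict the structure of the monoid. To our knowledge, it was not known whether some first-order property of divisibility in B\'ezout rings is missing from the axioms.

In this paper we show that none is missing. We prove that \emph{every countable Bezout monoid is represented by a quotient of a B\'ezout domain} (Theorem~\ref{thm:countable}). This solves the problem in the countable case, and solves its first-order version in full (Corollary~\ref{cor:elementary}). We then prove that \emph{every reduced Bezout monoid of cardinality $\aleph_1$ is represented by a B\'ezout ring} (Theorem~\ref{thm:reduced}). Finally, \emph{quotients of domains do not suffice at cardinality $\aleph_1$} (Theorem~\ref{thm:gap}). We stop short of the problem in its full generality: non-reduced monoids of cardinality $\aleph_1$, and larger monoids, are represented only after passing to an ultrapower.

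Our method comes from the work of Gehrke, van Gool and Marra \cite{GGM} on MV-algebras, which are particular Bezout monoids. They attach to each prime lattice ideal the largest ideal that it absorbs under addition. The resulting map $k$ decomposes the dual space of the lattice over a spectrum with totally ordered quotients, and a patching property turns compatible local data into global elements. We use the map $k$ to reduce divisibility in a candidate ring to a question about chains. In additive notation, the remaining difficulty is that a difference $a-b$ has no value at the points where $a$ and $b$ are both infinite. A value must be chosen there, coherently for all pairs. For countable monoids we make the choices by repeated splitting. In cardinality $\aleph_1$ we make them by patching.

Three other ideas are borrowed. The valuation of Section~\ref{sec:rings} is that of the Jaffard--Ohm construction. The termination argument of Section~\ref{sec:countable} is the one used by De Concini and Procesi \cite{DCP} for subdivisions of fans. Deciding one linear form at a time, as in Section~\ref{sec:aleph}, follows the work of Wehrung \cite{Weh} and of Plo\v{s}\v{c}ica and Wehrung \cite{PW} on spectra of $\ell$-groups.

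\medskip

{\bf Outline of the paper.}
Section~\ref{sec:spectra} introduces the spectrum and its stalks. Section~\ref{sec:rings} gives a criterion for representability, which Section~\ref{sec:countable} verifies for countable monoids. Section~\ref{sec:patching} proves a patching property for reduced monoids, and Section~\ref{sec:aleph} uses it to verify the criterion in cardinality $\aleph_1$. Section~\ref{sec:gap} contains the counterexample for quotients of domains. Section~\ref{sec:further} lists two questions.

\section{Bezout monoids and their spectra: the map $k$}\label{sec:spectra}

All rings are commutative and unital. Monoids are commutative and written additively, and `countable' includes `finite'.

\begin{dfn}[\cite{AMV}]
A \emph{Bezout monoid} is a monoid $(S,+,0)$ with an absorbing element $\infty$ such that the following hold.
\begin{enumerate}
\item[(B1)] The relation $a\leq b \iff b\in a+S$ is a partial order under which $S$ is a distributive lattice.
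\item[(B2)] Addition distributes over $\wedge$ and $\vee$.
\item[(B3)] If $d=a\wedge b$ and $a=d+a'$, then there is $b'$ with $b=d+b'$ and $a'\wedge b'=0$.
\end{enumerate}
We call $S$ \emph{reduced} if $a+a=\infty$ implies $a=\infty$.
\end{dfn}

Equations $a=d+a'$, $b=d+b'$ with $d=a\wedge b$ and $a'\wedge b'=0$ will be called a \emph{splitting} of $(a,b)$. Every pair has a splitting, in general more than one.

For a B\'ezout ring $R$, let $\Div(R)$ be its Bezout monoid of principal ideals. Here $+$ is the product of ideals, $\wedge$ is their sum, $0$ is $R$, and $\infty$ is the zero ideal. We say that $R$ \emph{represents} $S$ if $\Div(R)\cong S$.

\begin{notation}
The one-element monoid is represented by the zero ring, so from now on $S$ denotes a Bezout monoid with $0\neq\infty$. A \emph{prime face} of $S$ is a prime lattice ideal that is closed under addition. We write $Y$ for the set of prime faces, and $F_y$ for the face $y\in Y$ when it is viewed as a subset of $S$. The sets
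\[
U(f):=\{y\in Y\mid f\in F_y\},\qquad f\in S,
\]
satisfy $U(f)\cap U(g)=U(f+g)$ and $U(f)\cup U(g)=U(f\wedge g)$. We give $Y$ the topology with these sets as a basis.
\end{notation}

The next lemma defines the map $k$ of \cite[Section 7]{GGM} in the absence of subtraction.

\begin{lem}\label{lem:k}
If $I$ is a prime lattice ideal of $S$, then $k(I):=\{f\in S\mid I+f\subseteq I\}$ is a prime face contained in $I$.
\end{lem}
\begin{proof}
The set $k(I)$ is a submonoid and a downset. It is a lattice ideal because $f\vee g\leq f+g$, and it is contained in $I$ because $0\in I$. Let $f,g\notin k(I)$. Pick $i,j\in I$ with $i+f\notin I$ and $j+g\notin I$, and put $l=i\vee j\in I$. As $I$ is prime, $l+(f\wedge g)=(l+f)\wedge(l+g)\notin I$. Hence $f\wedge g\notin k(I)$.
\end{proof}

For $y\in Y$, the relation `$a\leq b+f$ for some $f\in F_y$' is a preorder compatible with addition. The associated ordered monoid $S_y$ is the \emph{stalk} at $y$, and $a_y$ denotes the class of $a$. Note that $a_y=0$ exactly when $a\in F_y$, and $a_y=\infty$ exactly when $a+f=\infty$ for some $f\in F_y$. Localizations of this kind are studied in \cite{AMV}. We prove the facts that we need.

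\begin{prop}\label{prop:stalks}
The following hold.
\begin{enumerate}
\item Each $S_y$ is a chain, and $a\mapsto a_y$ preserves $\wedge$ and $\vee$. If $\alpha\leq\beta$ in $S_y$, then $\beta\in\alpha+S_y$.
\item \textup{(Cancellation.)} If $\alpha+\gamma=\beta+\gamma<\infty$ in $S_y$, then $\alpha=\beta$.
\item \textup{(Separation.)} If $a_y\leq b_y$ for all $y\in Y$, then $a\leq b$.
\item The set $\{y\mid a_y\leq b_y\}$ is open for all $a,b\in S$, and $Y$ is compact.
\end{enumerate}
\end{prop}
\begin{proof}
For item 1, take a splitting of $(a,b)$. One of $a',b'$ lies in $F_y$, so $a_y$ and $b_y$ are comparable. If $a\leq b+f$ with $f\in F_y$, then $a\leq (a\wedge b)+f$ and $a\vee b\leq b+f$. This gives the preservation of $\wedge$ and $\vee$, and also $b_y=a_y+b'_y$.

For item 2, by item 1 it suffices to show that $t_y+e_y=t_y<\infty$ implies $e_y=0$. Pick $f\in F_y$ with $t+e\leq t+f$. Take a splitting $e=d+e'$, $f=d+f'$, and put $u=t+d$. Then $d\in F_y$, so $u_y=t_y$, and
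\[
u+e'=(u+e')\wedge(u+f')=u.
\]
Apply (B3) to the pair $(u,\infty)$ and the equation $u=u+e'$. We obtain $c$ with $u+c=\infty$ and $e'\wedge c=0$. Since $u_y<\infty$, we have $c\notin F_y$. Therefore $e'\in F_y$, and so $e\in F_y$.

For item 3, suppose $a\nleq b$, and choose a prime lattice ideal $I$ containing $b$ but not $a$. For $f\in k(I)$ we have $b+f\in I$, so $a\nleq b+f$. Thus $a_y>b_y$ at $y=k(I)$.

The set in item 4 is the union of the $U(f)$ with $a\leq b+f$. For compactness, let $T\subseteq S$ be such that no finite subfamily of $(U(f))_{f\in T}$ covers $Y$. Then no finite meet of elements of $T$ is $0$, so some prime lattice ideal $I$ is disjoint from $T$. The point $k(I)$ lies in no $U(f)$ with $f\in T$.
\end{proof}

\section{Rings from monomial covers}\label{sec:rings}

In this section we reduce the construction of a ring to that of a cancellative monoid over $S$.

\begin{dfn}
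A \emph{monomial cover} of $S$ is a surjective monoid homomorphism $\varphi\colon M\to S$, where $M$ is a submonoid of a torsion-free abelian group, with the following \emph{local division property}.
\begin{enumerate}
\item[(L)] If $a,b\in M$, $y\in Y$ and $\varphi(a)_y\leq\varphi(b)_y<\infty$, then there are $u,c\in M$ with $b+u=a+c$ and $\varphi(u)_y=0$.
\end{enumerate}
\end{dfn}

Fix a monomial cover and an infinite field $\K$. The monoid algebra $\K[M]$ is a domain. Define $v\colon \K[M]\to S$ by
\[
v\Big(\sum_m\lambda_mX^m\Big):=\bigwedge\{\varphi(m)\mid \lambda_m\neq0\},\qquad v(0):=\infty.
\]

\begin{lem}\label{lem:gauss}
For $f,g,f_1,\dots,f_n\in\K[M]$ the following hold.
\begin{enumerate}
\item $v(f+g)\geq v(f)\wedge v(g)$.
\item $v(fg)=v(f)+v(g)$.
\item Some $\K$-linear combination of $f_1,\dots,f_n$ has value $\bigwedge_i v(f_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
Item 1 is clear. For item 3, since $\K$ is infinite, some linear combination involves every monomial that occurs in any $f_i$.

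By separation, item 2 can be checked at each $y\in Y$. Put $\alpha=v(f)_y$ and $\beta=v(g)_y$. Clearly $v(fg)_y\geq\alpha+\beta$, so we may assume $\alpha+\beta<\infty$. Let $f_0$ be the sum of the terms of $f$ of value $\alpha$ at $y$, and $g_0$ the sum of the terms of $g$ of value $\beta$ at $y$. Then $f_0g_0\neq0$, and all its terms have value $\alpha+\beta$ at $y$. By cancellation, every other product of a term of $f$ with a term of $g$ has strictly larger value at $y$. Hence the terms of $f_0g_0$ survive in $fg$.
\end{proof}

Let $D$ be the localization of $\K[M]$ at the multiplicative set $\{w\mid v(w)=0\}$, and extend $v$ by $v(f/w):=v(f)$. Items 1 and 2 persist, so $J:=\{r\in D\mid v(r)=\infty\}$ is an ideal. The map $v$ descends to
\[
R:=D/J.
\]
In both $D$ and $R$, the elements of value $0$ are units, and every element is a unit times a polynomial. By item 3, an ideal containing $r_1,\dots,r_n$ therefore contains an element of value $\bigwedge_i v(r_i)$.

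\begin{thm}\label{thm:criterion}
The ring $R$ is a B\'ezout ring, and $rR\mapsto v(r)$ is an isomorphism $\Div(R)\to S$.
\end{thm}
\begin{proof}
We \emph{claim} that $v(f)\leq v(g)$ implies $g\in fR$. We may assume that $f$ and $g$ are polynomials. Consider the ideal $\mathfrak a=\{r\in R\mid rg\in fR\}$. We first find, for each $y\in Y$, an element $r\in\mathfrak a$ with $v(r)_y=0$.

If $v(g)_y=\infty$, pick $m\in M$ with $\varphi(m)\in F_y$ and $v(g)+\varphi(m)=\infty$. Then $X^mg=0$ in $R$, and we take $r=X^m$.

Otherwise $v(f)_y\leq v(g)_y<\infty$. Pick an exponent $a$ of $f$ with $\varphi(a)_y=v(f)_y$. For each exponent $b$ of $f$ or $g$ there is $u_b\in M$ with $\varphi(u_b)_y=0$ and $X^{b+u_b}\in X^aR$. Indeed, if $\varphi(b)_y<\infty$ this is given by (L). If $\varphi(b)_y=\infty$, we can make $X^{b+u_b}$ zero in $R$ as in the previous case. Let $u$ be the sum of the $u_b$. Then there are $f',g'\in R$ with
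\[
X^uf=X^af',\qquad X^ug=X^ag'.
\]
The first equation gives $\varphi(a)_y=\varphi(a)_y+v(f')_y$, so $v(f')_y=0$ by cancellation. Also $X^uf'g=X^af'g'=X^ufg'$. We take $r=X^uf'$.

By compactness, there are $r_1,\dots,r_n\in\mathfrak a$ such that the sets $U(v(r_i))$ cover $Y$. By separation, $\bigwedge_i v(r_i)=0$. Thus $\mathfrak a$ contains a unit, which proves the claim.

The converse of the claim is clear, and $v$ is surjective and takes products to sums. So $rR\mapsto v(r)$ is an isomorphism. Finally, the ideal $fR+gR$ contains an element of value $v(f)\wedge v(g)$, and by the claim this element generates it.
\end{proof}

\section{Countable Bezout monoids}\label{sec:countable}

Splittings chosen independently for different pairs need not be compatible with one another. The next lemma avoids this problem by splitting only free generators.

\begin{lem}[Splitting Lemma]\label{lem:split}
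Let $N$ be a finitely generated free commutative monoid, $\varphi\colon N\to S$ a homomorphism, and $a,b\in N$. There are a finitely generated free commutative monoid $N'\supseteq N$, an extension of $\varphi$ to $N'$, and $d,a',b'\in N'$ such that
\begin{equation}\label{eq:split}
a=d+a',\qquad b=d+b',\qquad \varphi(a')\wedge\varphi(b')=0.
\end{equation}
\end{lem}
\begin{proof}
Let $E$ be the basis of $N$, and write $a-b=\sum_{x\in E}n_xx$ with integer coefficients. Call $(x,x')\in E^2$ \emph{critical} if $n_x>0>n_{x'}$ and $\varphi(x)\wedge\varphi(x')\neq0$. Its \emph{weight} is $n_x-n_{x'}$.

Suppose that there is no critical pair. Let $d$ be the coordinatewise minimum of $a$ and $b$, and put $a'=a-d$ and $b'=b-d$. At each $y\in Y$, either all generators occurring in $a'$ have value $0$, or all generators occurring in $b'$ do. So \eqref{eq:split} holds by separation.

Otherwise, choose a critical pair $(x,x')$ of maximal weight, and a splitting $\varphi(x)=s+p$, $\varphi(x')=s+q$. Let $N_1$ be free on the set obtained from $E$ by replacing $x,x'$ with three new generators $x_1,x_1',z$. Embed $N$ in $N_1$ by
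\[
x\mapsto x_1+z,\qquad x'\mapsto x_1'+z,
\]
fixing the other generators. Extend $\varphi$ by $\varphi(x_1)=p$, $\varphi(x_1')=q$ and $\varphi(z)=s$. The new generators occur in $a-b$ with coefficients $n_x$, $n_{x'}$ and $n_z=n_x+n_{x'}$, respectively.

For a generator $w\neq z$ of $N_1$, define $\bar w\in E$ by $\bar x_1=x$, $\bar x_1'=x'$, and $\bar w=w$ otherwise. Then $n_w=n_{\bar w}$ and $\varphi(w)\leq\varphi(\bar w)$. Hence the critical pairs of $N_1$ that do not involve $z$ inject into the critical pairs of $N$, with the same weights. The pair $(x,x')$ is not in the image, because $p\wedge q=0$.

If $(z,w)$ is critical in $N_1$, then $(x,\bar w)$ is critical in $N$, since $\varphi(z)\leq\varphi(x)$. Its weight is strictly larger, since $n_z<n_x$. In the same way, a critical pair $(w,z)$ has smaller weight than the critical pair $(\bar w,x')$.

Thus either the maximal weight has decreased, or it is unchanged and attained by fewer pairs. After finitely many such steps no critical pair remains.
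\end{proof}

We say that $S$ is a \emph{factor of a positive cone} if there are an $\ell$-group $G$ and a surjection $G^+\to S$ preserving $0$, $+$ and $\wedge$.

\begin{thm}\label{thm:countable}
Every countable Bezout monoid is represented by a quotient of a B\'ezout domain, which can be chosen to be an algebra over any given infinite field. In particular, every countable Bezout monoid is a factor of a positive cone.
\end{thm}
\begin{proof}
Enumerate $S$ as $s_0,s_1,\dots$, allowing repetitions. We construct finitely generated free commutative monoids $\{0\}=N_0\subseteq N_1\subseteq\cdots$ with compatible homomorphisms $\varphi$ to $S$, and fix an enumeration of each $N_j$ when it is constructed. To obtain $N_{i+1}$ from $N_i$, first adjoin a free generator with value $s_i$. Then apply Lemma~\ref{lem:split} successively to all pairs taken from the first $i$ elements of each of $N_0,\dots,N_i$.

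Let $M=\bigcup_iN_i$. The groups of differences of the $N_i$ form a chain of torsion-free groups whose union contains $M$. The map $\varphi\colon M\to S$ is surjective, and every pair $a,b\in M$ satisfies \eqref{eq:split} for some $d,a',b'\in M$.

To verify (L), suppose $\varphi(a)_y\leq\varphi(b)_y<\infty$. One of $\varphi(a')_y$, $\varphi(b')_y$ is $0$. If it is the second, then $\varphi(d)_y+\varphi(a')_y\leq\varphi(d)_y<\infty$, so the first is $0$ as well, by cancellation. Hence $u=a'$ and $c=b'$ are as required. By Theorem~\ref{thm:criterion}, $R=D/J$ represents $S$.

We show that the domain $D$ is B\'ezout. By induction on $n$, any $a_1,\dots,a_n\in M$ can be written as $a_i=d+a_i'$ with $\bigwedge_i\varphi(a_i')=0$. For the induction step, apply \eqref{eq:split} to $a_n$ and the element $d$ obtained for $a_1,\dots,a_{n-1}$. It follows that every non-zero element of $D$ is a unit times a monomial. Moreover, \eqref{eq:split} gives $X^aD+X^bD=X^dD$, because $X^{a'}D+X^{b'}D$ contains an element of value $0$. So $D$ is B\'ezout.

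Finally, the non-zero principal ideals of $D$ form the positive cone of its group of divisibility, which is an $\ell$-group. The map $rD\mapsto v(r)$ exhibits $S$ as a factor of this cone.
\end{proof}

The axioms (B1)--(B3) are first-order in the language $\{+,0,\infty\}$. The next corollary has no restriction on cardinality.

\begin{cor}[Completeness of the axioms]\label{cor:elementary}
The following hold.
\begin{enumerate}
\item A first-order sentence holds in $\Div(R)$ for every B\'ezout ring $R$ if, and only if, it holds in every Bezout monoid.
\item Every Bezout monoid has an ultrapower that is represented by a B\'ezout ring.
\end{enumerate}
\end{cor}
\begin{proof}
By the L\"owenheim--Skolem theorem and Theorem~\ref{thm:countable}, every Bezout monoid $S$ is elementarily equivalent to $\Div(R)$ for some B\'ezout ring $R$. This proves item 1. By the Keisler--Shelah theorem \cite[Thm. 6.1.15]{CK}, the elementarily equivalent structures $S$ and $\Div(R)$ have isomorphic ultrapowers. An ultrapower of $R$ is a B\'ezout ring. Since divisibility is first-order definable, this ring represents the corresponding ultrapower of $\Div(R)$.
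\end{proof}

\section{Sections of a reduced Bezout monoid: patching}\label{sec:patching}

In this section and the next, $S$ is reduced. If $(a+a)_y=\infty$, then $(a+f)+(a+f)=\infty$ for some $f\in F_y$, and so $a_y=\infty$. Hence $S_y\setminus\{\infty\}$ is closed under addition. By Proposition~\ref{prop:stalks}, it is the positive cone of a totally ordered abelian group $\Gamma_y$. Put
\[
\Lambda_y:=(\Gamma_y\otimes\Q)\cup\{-\infty,\infty\}.
\]
A sum of two elements of $\Lambda_y$ is \emph{defined} unless they are $\infty$ and $-\infty$. We set $0\cdot(\pm\infty)=0$.

\begin{dfn}
A \emph{section} is a function on $Y$ of the form
\[
y\longmapsto (a_y-b_y)/n\in\Lambda_y,\qquad\text{where } a,b\in S,\ a\wedge b=0,\ n\geq1.
\]
We write $\Sigma$ for the set of sections. A \emph{support} is a set of the form $\supp d:=\{y\mid d_y<\infty\}$, for $d\in S$.
\end{dfn}

By separation we may regard $S$ as a subset of $\Sigma$. Supports are closed by Proposition~\ref{prop:stalks}.4, and $\supp d\cup\supp e=\supp(d\wedge e)$.

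\begin{lem}\label{lem:sections}
Let $\sigma,\tau\in\Sigma$.
\begin{enumerate}
\item The rational multiples of $\sigma$, and the pointwise join and meet of $\sigma$ and $\tau$, are sections.
\item The set on which $\sigma=\tau$ is open.
\item The set on which $\sigma+\tau$ is defined is a support, and some section agrees with $\sigma+\tau$ on it.
\end{enumerate}
\end{lem}
\begin{proof}
If $a\wedge b=0$ then $ma\wedge mb=0$ for all $m\geq 0$, as one sees in the stalks. So $\Sigma$ is closed under rational multiples, and we may write $\sigma=(a-b)/n$ and $\tau=(a'-b')/n$ with the same $n$. Then $\sigma\vee\tau=((a\vee a')-(b\wedge b'))/n$, and meets are obtained by changing signs. This proves item 1. For item 2, $\sigma$ and $\tau$ agree at $y$ exactly when $a_y=a'_y$ and $b_y=b'_y$. For item 3, take a splitting $a+a'=d+p$, $b+b'=d+q$. The sum $\sigma+\tau$ is defined exactly on $\supp d$, where it equals $(p-q)/n$.
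\end{proof}

\begin{lem}\label{lem:urysohn}
Let $C$ be a support and $Z\subseteq Y$ a closed set disjoint from $C$. There are $w,w'\in S$ with $w\wedge w'=0$ such that $w=\infty$ on $Z$ and $w'=\infty$ on $C$.
\end{lem}
\begin{proof}
Let $C=\supp d$. Each $y\in Z$ lies in some $U(f)$ with $d+f=\infty$. As $Z$ is compact, a finite meet of such elements gives $f\in S$ with $d+f=\infty$ and $f=0$ on $Z$. Since finite elements of a stalk have a finite sum, $f=\infty$ on $C$. Take a splitting $d=e+w$, $f=e+w'$. On $Z$ we have $e=0$, so $w=\infty$. On $C$ the element $e$ is finite, so $w'=\infty$.
\end{proof}

The following is our counterpart of the patching property (P) in \cite[Sections 3 and 9]{GGM}.

\begin{prop}[Patching]\label{prop:patching}
Let $C_1,\dots,C_n$ be supports and $\sigma_1,\dots,\sigma_n$ sections such that $\sigma_i=\sigma_j$ on $C_i\cap C_j$ for all $i,j$. Then some section agrees with $\sigma_i$ on $C_i$ for every $i$.
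\end{prop}
\begin{proof}
Finite unions of supports are supports, so by induction we may assume $n=2$. The set $Z=\{y\in C_2\mid\sigma_1(y)\neq\sigma_2(y)\}$ is closed and disjoint from $C_1$. By Lemma~\ref{lem:urysohn}, there is a section $\rho=w-w'$ that equals $\infty$ on $Z$ and $-\infty$ on $C_1$. The section
\[
(\sigma_1\wedge-\rho)\vee(\sigma_2\wedge\rho)\vee(\sigma_1\wedge\sigma_2)
\]
equals $\sigma_1$ on $C_1$, equals $\sigma_2$ on $Z$, and equals both wherever $\sigma_1=\sigma_2$.
\end{proof}

\section{Reduced Bezout monoids of cardinality $\aleph_1$}\label{sec:aleph}

Call a triple in $\Lambda_y$ \emph{balanced} if its entries are finite with sum $0$, or if both $\infty$ and $-\infty$ occur in it. This property is invariant under permutations and under multiplication by non-zero rationals. By inspection, $(\alpha,\beta,-\gamma)$ is balanced if, and only if, $\alpha+\beta$ is either undefined or equal to $\gamma$. A triple of sections is \emph{balanced} if it is balanced at every point.

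\begin{dfn}
Let $V$ be a vector space over $\Q$. A map $\psi\colon V\to\Sigma$ is \emph{quasi-linear} if it commutes with rational scalars and takes triples with sum $0$ to balanced triples.
\end{dfn}

Thus $\psi(g+h)=\psi(g)+\psi(h)$ at every point where the right-hand side is defined.

\begin{lem}[Extension Lemma]\label{lem:extension}
Let $V$ be countable, $\psi\colon V\to\Sigma$ quasi-linear, and $s\in S$. Then $\psi$ has a quasi-linear extension to $V\oplus\Q t$ with $\psi(t)=s$.
\end{lem}
\begin{proof}
We first construct $\theta\colon V\to\Sigma$ with $\theta(0)=s$ such that, for all $g,h\in V$,
\begin{equation}\label{eq:theta}
\big(\theta(g),\ \psi(g-h),\ -\theta(h)\big)\quad\text{is balanced.}
\end{equation}
This condition is symmetric in $g$ and $h$, and it always holds for $g=h$.

Enumerate $V$ without repetitions, starting with $g_0=0$. Suppose that $\theta$ satisfies \eqref{eq:theta} on $g_0,\dots,g_{n-1}$, and let $g=g_n$. For $i<n$, let $C_i$ be the support on which $\theta(g_i)+\psi(g_i-g)$ is defined, and let $\sigma_i$ be a section equal to this sum on $C_i$ (Lemma~\ref{lem:sections}.3). We check that $\sigma_i=\sigma_j$ at any $y\in C_i\cap C_j$. All values in the next two paragraphs are taken at $y$.

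Suppose that one of $\theta(g_i)$, $\theta(g_j)$ is finite, say the first. Then $\theta(g_j)=\theta(g_i)+\psi(g_i-g_j)$. As $y\in C_j$, the sum $\psi(g_i-g_j)+\psi(g_j-g)$ is defined, so it equals $\psi(g_i-g)$. Hence $\sigma_j=\sigma_i$.

Suppose that both are infinite, so that $\sigma_i=\theta(g_i)$ and $\sigma_j=\theta(g_j)$. Assume that they differ, say $\theta(g_i)=\infty$ and $\theta(g_j)=-\infty$. Since \eqref{eq:theta} holds for $g_i,g_j$, we have $\psi(g_i-g_j)=-\infty$. But $y\in C_i\cap C_j$ means that neither $\psi(g_i-g)$ nor $\psi(g-g_j)$ is $-\infty$. Their sum is then defined, differs from $-\infty$, and equals $\psi(g_i-g_j)$, a contradiction.

By Proposition~\ref{prop:patching}, we can choose $\theta(g)$ equal to $\sigma_i$ on each $C_i$. This preserves \eqref{eq:theta} and completes the construction of $\theta$.

Every vector outside $V$ is uniquely of the form $\lambda(t-g)$ with $\lambda\neq0$ and $g\in V$. Put $\psi(\lambda(t-g)):=\lambda\theta(g)$. The extended map commutes with scalars, and $\psi(t)=s$.

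Consider a triple with sum $0$ that is not contained in $V$. If one entry lies in $V$, then up to order and a scalar the triple is $(t-g,\ g-h,\ h-t)$, and \eqref{eq:theta} applies. Otherwise, up to order and a scalar, it is
\[
\big(\lambda(t-g),\ \mu(t-h),\ -(t-l)\big),\qquad \lambda,\mu>0,\quad\lambda+\mu=1,\quad l=\lambda g+\mu h.
\]
Fix $y\in Y$, and take all values at $y$. If $\theta(g_*)$ is finite for some $g_*\in V$, then \eqref{eq:theta} gives
\[
\psi(\nu t+x)=\nu\theta(g_*)+\psi(\nu g_*+x)\qquad(\nu\in\Q,\ x\in V).
\]
The first summand is finite and linear, and the second takes triples with sum $0$ to balanced triples. So our triple has a balanced image.

If not, all values of $\theta$ at $y$ are infinite. When $\theta(g)\neq\theta(h)$, the image contains both infinities. When $\theta(g)=\theta(h)$, note that $\psi(g-l)=\mu\psi(g-h)$ and $\psi(h-l)=-\lambda\psi(g-h)$. Hence at least one of the sums $\theta(g)+\psi(g-l)$ and $\theta(h)+\psi(h-l)$ is defined. By \eqref{eq:theta}, $\theta(l)=\theta(g)$, and again the image contains both infinities.
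\end{proof}

\begin{thm}\label{thm:reduced}
Every reduced Bezout monoid of cardinality at most $\aleph_1$ is represented by a B\'ezout ring, which can be chosen to be an algebra over any given infinite field.
\end{thm}
\begin{proof}
Write $S=\{s_\alpha\mid\alpha<\omega_1\}$, and let $V$ be the rational vector space with basis $(t_\alpha)_{\alpha<\omega_1}$. Each proper initial segment of the basis spans a countable subspace. Applying Lemma~\ref{lem:extension} at successor stages and taking unions at limit stages, we obtain a quasi-linear map $\psi\colon V\to\Sigma$ with $\psi(t_\alpha)=s_\alpha$.

For $y\in Y$, write $\psi_y(g):=\psi(g)(y)$. The vectors with $\psi_y(g)=0$ form a subspace. The quotient $V_y$ by this subspace is a totally ordered group, with positive cone given by $\psi_y(g)\geq0$. The map $\psi_y$ descends to $V_y$, where it is order-preserving and therefore preserves $\wedge$ and $\vee$.

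Let $G$ be the sublattice of $\prod_yV_y$ generated by the image of $V$. As the sublattice generated by a subgroup, $G$ is an $\ell$-group. Define $\psi$ on $G$ by applying $\psi_y$ in the coordinate $y$. Its values are sections by Lemma~\ref{lem:sections}.1, and it is additive on $G^+$. Hence
\[
M:=\{g\in G^+\mid\psi(g)\in S\}
\]
is a submonoid of the torsion-free group $G$. The restriction $\varphi\colon M\to S$ of $\psi$ is a homomorphism. It is surjective, since $M$ contains the images of the $t_\alpha$. By Theorem~\ref{thm:criterion}, it remains to verify (L).

Let $a,b\in M$ and $\varphi(a)_y\leq\varphi(b)_y<\infty$. Put $a_1=(a-b)\vee0$ and $b_1=(b-a)\vee0$ in $G$, so that $b+a_1=a+b_1$. These elements need not belong to $M$, and we correct them as follows.

Take a splitting $\varphi(a)=d+p$, $\varphi(b)=d+q$, and let $C=\supp d$. On $C$ we have $\psi(a-b)=p-q$, and hence
\[
\psi(a_1)=p,\qquad\psi(b_1)=q.
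\]
The set $Z$ on which at least one of these two equations fails is closed and disjoint from $C$. By Lemma~\ref{lem:urysohn}, there is $w\in S$ with $w=\infty$ on $Z$ and $w=0$ on $C$. Choose $m\in M$ with $\varphi(m)=w$, and put $u=a_1+m$ and $c=b_1+m$.

Now $\psi(u)=p+w$ and $\psi(c)=q+w$, both on $Z$ and off $Z$. So $u,c\in M$, and $b+u=a+c$. Finally, $d_y=\varphi(a)_y<\infty$. This gives $p_y=0$ by cancellation, and $w_y=0$ because $y\in C$. Thus $\varphi(u)_y=0$.
\end{proof}

\section{A B\'ezout ring that does not lift to a positive cone}\label{sec:gap}

We now show that Theorem~\ref{thm:countable}, as stated, is sharp. We use a theorem of Luzin \cite{Luz}: there is a family $\A$ of $\aleph_1$ infinite subsets of $\omega$, with pairwise finite intersections, and a partition $\A=\A_2\cup\A_3$ with the following property.
\begin{enumerate}
\item[(G)] There is no $B\subseteq\omega$ such that $A\setminus B$ is finite for all $A\in\A_2$ and $A\cap B$ is finite for all $A\in\A_3$.
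\end{enumerate}

Let $T$ be the disjoint union of $\omega$ and $\A$. Put $O_n=\Q[\pi]/(\pi^2)$ for $n\in\omega$, and $O_A=\Q[\pi]/(\pi^4)$ for $A\in\A$. Define $\varepsilon\in\prod_{x\in T}O_x$ by
\[
\varepsilon(n)=0\quad(n\in\omega),\qquad\varepsilon(A)=\pi^i\quad(A\in\A_i,\ i=2,3).
\]
A \emph{cell} is a singleton $\{n\}$, or a set $\{A\}\cup A'$ with $A\in\A$ and $A'$ cofinite in $A$. Let $\mathcal K$ be a finite family of pairwise disjoint cells. Define $R_{\mathcal K}\subseteq\prod_xO_x$ to consist of the elements that are given by a single polynomial in $\pi$ on each cell of $\mathcal K$, and by $\lambda+\mu\varepsilon$ on the rest of $T$, for some $\lambda,\mu\in\Q$.

Since $\varepsilon^2=0$, the set $R_{\mathcal K}$ is a subring, and it is a finite product of truncated polynomial rings over $\Q$. In particular it is an Artinian principal ideal ring. On each cell, $\varepsilon$ is given by a single polynomial. Also, as the members of $\A$ have finite intersections, any finitely many cells are unions of members of one finite disjoint family of cells. It follows that the rings $R_{\mathcal K}$ form a directed family. Their union $R$ is a zero-dimensional B\'ezout ring of cardinality $\aleph_1$.

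\begin{thm}\label{thm:gap}
The Bezout monoid $\Div(R)$, of cardinality $\aleph_1$, is not a factor of a positive cone. Consequently, no quotient of a Pr\"ufer domain has its monoid of finitely generated ideals isomorphic to $\Div(R)$.
\end{thm}
\begin{proof}
The cells generate $\aleph_1$ distinct principal ideals, so $\Div(R)$ has cardinality $\aleph_1$. Suppose that $G$ is an $\ell$-group and that $\varphi\colon G^+\to\Div(R)$ is a surjection preserving $0$, $+$ and $\wedge$. For $x\in T$, let $\varphi_x(g)$ be the $\pi$-adic order of the image of the ideal $\varphi(g)$ in $O_x$, the zero ideal having order $\infty$. Write $g\equiv_xh$ if $\varphi_x(|g-h|)=0$. This is a congruence on the group $G$, and it has the following properties.
\begin{enumerate}
\item If $g,h\in G^+$ and $\varphi_x(g)=\varphi_x(h)<\infty$, then $g\equiv_xh$. Indeed, $\varphi_x(g\wedge h)$ has the same finite value, so $\varphi_x$ vanishes on $g-(g\wedge h)$ and on $h-(g\wedge h)$. The sum of these two elements is $|g-h|$.
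\item If $g\equiv_Ah$, then $g\equiv_nh$ for all but finitely many $n\in A$. Indeed, an element of $R$ that is a unit at $A$ is a unit at all but finitely many $n\in A$.
\end{enumerate}

Choose $e\in G^+$ with $\varphi(e)=\varepsilon R$. For each $A\in\A$, choose $p_A\in G^+$ such that $\varphi(p_A)$ is generated by the element equal to $\pi$ on $\{A\}\cup A$ and to $0$ elsewhere. For $A\in\A_i$ we have $\varphi_A(e)=i=\varphi_A(ip_A)$. By properties 1 and 2,
\begin{equation}\label{eq:gap}
e\equiv_nip_A\quad\text{for all but finitely many }n\in A.
\end{equation}
Put
\[
B:=\{n\in\omega\mid e\equiv_n2p\text{ for some }p\in G^+\text{ with }\varphi_n(p)=1\}.
\]
By \eqref{eq:gap}, $A\setminus B$ is finite for $A\in\A_2$. Now let $A\in\A_3$, and suppose that $n\in A\cap B$ satisfies $e\equiv_n3p_A$. If $p$ witnesses $n\in B$, then $p\equiv_np_A$ by property 1. Hence $2p_A\equiv_n3p_A$, so $\varphi_n(p_A)=0$, which is false. By \eqref{eq:gap}, $A\cap B$ is therefore finite. This contradicts (G).

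For the last assertion, recall that the non-zero finitely generated ideals of a Pr\"ufer domain form the positive cone of the $\ell$-group of invertible fractional ideals. This cone maps onto the finitely generated ideals of any proper quotient, preserving products and sums of ideals. The quotient would have to be proper here, because $\Div(R)$ has non-trivial nilpotent elements.
\end{proof}

\begin{rem}
Every commutative von Neumann regular ring is a quotient of a B\'ezout domain \cite{ZQ}, whereas some valuation rings with zero divisors are not quotients of valuation domains \cite{FS}. For those valuation rings the obstruction cannot be seen in the divisibility monoid, which is totally ordered and is a factor of a positive cone. In Theorem~\ref{thm:gap} the obstruction lies in the monoid itself.
\end{rem}

\section{Further research}\label{sec:further}

The first case that our results leave undecided is that of non-reduced Bezout monoids of cardinality $\aleph_1$. By Theorem~\ref{thm:gap}, a positive solution would have to use rings that are not quotients of Pr\"ufer domains. Above $\aleph_1$, the proof of Theorem~\ref{thm:reduced} stops because Proposition~\ref{prop:patching} handles only finitely many conditions at a time, so that Lemma~\ref{lem:extension} needs a countable space.

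Theorems~\ref{thm:countable} and~\ref{thm:gap} show that no set of first-order sentences characterizes the factors of positive cones among Bezout monoids. It would be of interest to describe them by a condition on the spectrum and its stalks.

\end{document}
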